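\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Set membership with three non-adaptive bit probes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the bounds of Garg and Radhakrishnan~\cite{GR2017} on the space
needed to store a set of at most $n$ elements from a universe of size $m$, when
membership must be decided by reading a few bits.

\emph{Three-probe lower bound:} Their theorem on three non-adaptive probes was
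proved by going through twenty-two classes of query functions. We prove all of
it with one breadth-first search and one dimension count. For the query function
$(x\wedge y)\oplus z$, the shorter proof gives the stronger bound
$\Omega(m^{3/5}n^{2/5})$.

\emph{General upper bounds:} We also derive their non-adaptive and adaptive
$t$-probe upper bounds from a single lemma.
\end{abstract}

\section{Introduction}

In the \emph{set membership problem}, a set $S\subseteq[m]$ with at most $n$
elements must be encoded in bits so that each question ``Is $u$ in $S$?'' can be
settled by reading only $t$ of them. One asks how far below $m$ the length of
the encoding can go. Buhrman, Miltersen, Radhakrishnan and
Venkatesh~\cite{BMRV2002} showed that two non-adaptive probes save nothing once
$n\geq2$, and Alon and Feige~\cite{AF2009} showed that four save a polynomial
factor. The case of three probes is not settled, and it is our main subject.

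\begin{definition}
A non-adaptive $t$-probe scheme with space $s$ represents each $S\subseteq[m]$
of size at most $n$ by a string $\phi(S)\in\{0,1\}^s$. Each $u\in[m]$ has $t$
fixed positions (\emph{cells}) and a \emph{query function}
$\{0,1\}^t\to\{0,1\}$, whose value on those cells of $\phi(S)$ is $1$ exactly
when $u\in S$. We write $s_N(m,n,t)$ for the least possible space, and
$s_N^f(m,n,t)$ for the least space when every element uses the function $f$. We
write $s(m,n,t)$ for the least space when a probe may depend on the bits already
read.
\end{definition}

Throughout, $1\leq n\leq m$, and for a statement $E$ we let $[E]$ be $1$ if $E$
holds and $0$ otherwise. The proofs use only two outside facts. One is the
estimate $(a/b)^b\leq\binom ab\leq\sum_{i\leq b}\binom ai\leq(ea/b)^b$ for
$1\leq b\leq a$. The other is Hall's theorem: if every $j$ members of a finite
family of finite sets cover at least $pj$ points, for all $j$, then the members
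have pairwise disjoint subsets of size $p$.

\subsection{Three non-adaptive probes}

Call two functions \emph{equivalent} if they differ only by a permutation and
negations of the inputs. Our goal is the three-probe theorem of Garg and
Radhakrishnan~\cite[Theorem~3]{GR2017}, which we prove in the following form.

\begin{theorem}[Result 1, three probes]\label{thm:main}
Let $f:\{0,1\}^3\to\{0,1\}$.
\begin{enumerate}
\item[(a)] If $f$ is equivalent to neither $(x\wedge y)\oplus z$ nor
$[x+y+z=1]$, then $s_N^f(m,n,3)\geq\frac1{18}m^{1-6/n}$.
\item[(b)] If $f$ is equivalent to one of these two, then
$s_N^f(m,n,3)\geq\frac15\sqrt{mn}$.
\item[(c)] If $f$ is equivalent to $(x\wedge y)\oplus z$ and $n\geq2$, then
$s_N^f(m,n,3)=\Omega(m^{3/5}n^{2/5})$.
\end{enumerate}
\end{theorem}

In~\cite{GR2017}, part (a) is stated as $\Omega(m^{1-1/(cn)})$ for some $c>0$;
here $c=1/6$. (The separate arguments given there yield better exponents for
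individual functions, which we do not pursue.) Part (c) is stated there as
$\Omega(\sqrt{mn\lg(m/n)/\lg\lg m})$ for $\lg m\leq n\leq m/\lg m$. This follows
from our bound, because $m^{3/5}n^{2/5}=\sqrt{mn}\,(m/n)^{1/10}$.

The proof in~\cite{GR2017} starts from the list of the twenty-two equivalence
classes. Seven are referred to the two-probe lower bound of~\cite{GR2015}.
Eleven are handled by six different combinatorial arguments, and four by linear
algebra. Part (c) then needs several pages of estimates on random sets of edges.
Recently, Baig, Kumar, Saw and Tripathi~\cite{BKST-lower} improved the bounds
for the two exceptional functions when $n$ is fixed; for the other twenty
classes they rely on the published proofs. For $(x\wedge y)\oplus z$ they obtain
$\Omega(m^{3/5})$, which is the case $n=2$ of (c). That bound does not grow with
$n$, so it does not imply the original part (c) when $n\geq m^{1/5}$.

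\emph{Technique.} Suppose we know one of the three bits that an element reads.
Its answer is then a function of two bits. Unless this function is a constant or
a parity, we can force a second bit by choosing whether to put the element in
the set. If the memory is small, the forced cells form a rapidly growing tree,
which soon runs out of room and yields a contradiction. Thus only functions that
have a parity as a restriction need further thought. These are easy to list: one
family, to which the same search applies, and four functions of low degree.

Chains of forced bits are already central to~\cite{GR2015,GR2017}, where one
first finds suitable cycles and then forces along them. We let the forcing
choose the tree, which is why one argument serves many functions. Our count of
the cells in the tree is the usual proof of the Moore bound. Choosing the output
of a two-input gate so as to fix an input is also used in range
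avoidance~\cite{GLW2022}.

The dimension count is due to Radhakrishnan, Sen and Venkatesh~\cite{RSV2002},
and our proof of (b) is essentially that of~\cite{GR2017}. In (c), the use of
three-edge paths and a random set of non-members to lower the degree comes
from~\cite{GR2017}. Passing to a simple graph and counting these paths directly
is the method of~\cite{BKST-lower} for $n=2$. The step we add is a greedy count
of induced matchings, which handles all $n$.

\subsection{General schemes}

The other two theorems of~\cite{GR2017} are upper bounds that appeared earlier
in~\cite{GR2015}. We include a short joint proof.

\begin{theorem}[Result 2, general schemes]\label{thm:upper}
Let $t$ be odd.
\begin{enumerate}
\item[(a)] If $t\geq5$, then
$s_N(m,n,t)=O(t\,m^{\frac2{t-1}}n^{1-\frac2{t-1}}\lg\frac{2m}n)$.
\item[(b)] If $t\geq3$, then
$s(m,n,t)=O(\exp(e^{2t})\,m^{\frac2{t+1}}n^{1-\frac2{t+1}}\lg\frac{2m}n)$.
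\end{enumerate}
\end{theorem}

Part (a) already has a short proof in~\cite{BKST-upper}, which even removes the
logarithm for fixed $t$. The gain here is that (b) needs no probabilistic
analysis of its own.

\emph{Technique.} The query schemes, the random choice of cells and the use of
Hall's theorem are those of~\cite{GR2015,GR2017}. We replace their concentration
and expansion estimates by two first-moment bounds on the number of repeated
cells.

\section{Lower bound for three non-adaptive probes}

We now prove Theorem~\ref{thm:main}. Fix a scheme with query function $f$. Keep
three copies $A,B,C$ of its memory, so that element $u$ probes cells $x_u\in A$,
$y_u\in B$ and $z_u\in C$. By permuting and complementing the copies, we may
replace $f$ by any equivalent function. We use the same symbol for a cell and
for the bit it holds.

In this section $s=|A|+|B|+|C|$ is \emph{three times} the original space. The
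$2^n$ subsets of $[n]$ have distinct representations, so $s\geq3n$.

\subsection{Four types of query functions}

A \emph{face} of $f$ is a function of two variables obtained by fixing one
input. A \emph{parity face} is the XOR of its two variables or the complement of
that XOR.

\begin{lemma}\label{lm:types}
Every $f$ is equivalent to a function of one of the following types.
\begin{enumerate}
\item[(I)] A function with no parity face.
\item[(II)] $[y=z]\wedge(\bar x\vee h(y))$ for some $h:\{0,1\}\to\{0,1\}$, or
its complement.
\item[(III)] $x\oplus y\oplus z$ or $[x+y+z\neq1]$.
\item[(IV)] $(x\wedge y)\oplus z$ or $[x+y+z=1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ has a parity face, we may assume that $f(0,y,z)=[y=z]$. Let
$g(y,z)=f(1,y,z)$. If $g(0,1)=g(1,0)=0$, then $f$ has type (II) with
$h(y)=g(y,y)$. If $g(0,0)=g(1,1)=1$, the same applies to the complement of
$f(x,y,\bar z)$.

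Otherwise, negating both $y$ and $z$ if necessary, we have $g(0,0)=0$. Swapping
$y$ and $z$ if necessary, we also have $g(0,1)=1$. Neither operation changes
$[y=z]$. Four possibilities remain:
\[
\begin{array}{c|cccc}
g & y\oplus z & y\vee z & z & \bar y\wedge z\\ \hline
f & \bar x\oplus y\oplus z & [x+y+z\neq1] & (\bar x\wedge\bar y)\oplus z
  & [x+y+\bar z=1]
\end{array}
\]
The first two give type (III), and the last two give type (IV).
\end{proof}

\subsection{Forcing argument}

\begin{definition}[demand]
A \emph{demand} on an element $u$ is one of the two equations
$f(x_u,y_u,z_u)=0$ and $f(x_u,y_u,z_u)=1$.
\end{definition}

Any $n$ or fewer demands on distinct elements can be satisfied together: store
the set of those elements whose demanded answer is $1$.

\begin{lemma}\label{lm:forcing}
Let $f$ have type (I) or (II), let $k\geq1$ be an integer, and let
$d=\ceil{s^{1/k}}$. If $m\geq3ds$, then some system of at most $6k$ demands on
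distinct elements is unsatisfiable.
\end{lemma}

This gives part (a) for types (I) and (II). For $n<6$ the bound is trivial. For
$n\geq6$, take $k=\floor{n/6}$. The lemma shows that $m<3ds\leq6s^{1+1/k}$, and
so
\[
s\geq\tfrac16m^{1-\frac1{k+1}}\geq\tfrac16m^{1-\frac6n}.
\]

\begin{proof}[Proof of Lemma~\ref{lm:forcing}]
For a set $W$ of cells, let $E(W)$ be the set of elements whose three cells all
lie in $W$. Choose a minimal non-empty $W$ with $|E(W)|\geq3d|W|$; the whole
memory satisfies this inequality. For non-empty $X\subseteq W$ we have
$|E(W\setminus X)|\leq3d|W\setminus X|$, so at least $3d|X|$ elements of $E(W)$
probe a cell of $X$. By Hall's theorem, we can let each cell of $W$ \emph{own}
$3d$ elements of $E(W)$ that probe it, with no element owned twice. At each
cell, colour $d$ of these elements red, $d$ blue and $d$ green.

\emph{The search.} Given a root $r\in W$ and a colour, we grow a tree on cells
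of $W$. Visit the cells $a$ of the tree in breadth-first order, and examine in
turn the $d$ elements $u$ of that colour owned by $a$. A rule, given below,
places a demand on $u$. It then either stops the search, or takes a cell of $u$
not yet in the tree and attaches it to $a$ by an edge labelled $u$.

The search must stop while visiting a cell of depth at most $k-1$, for otherwise
the tree would have more than $d^k\geq s$ cells. At that time all cells in the
tree have depth at most $k$. Let $v$ be the element at which it stops. The
\emph{output} is the demand on $v$, together with the demands along the paths
from $r$ to those cells of $v$ that lie in the tree. These are at most
$1+(k-1)+2k=3k$ demands, on distinct elements of the given colour.

\begin{description}
\item[Case: type (I).]
Fix a bit $\beta(r)$. Each cell $a$ that enters the tree will receive a bit
$\beta(a)$. To examine an element $u$ owned by $a$, substitute the
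$\beta$-values of all tree cells into $f(x_u,y_u,z_u)$. If the result is a
constant, demand the opposite answer and stop.

Otherwise the result depends on some cell $a'$ outside the tree. Then the face
obtained by substituting only $a=\beta(a)$ also depends on $a'$. This face is
not a parity. So it is $a'$, or the negation of $a'$, or a function that takes
one of its two values at a single point. In each case some demand on $u$,
together with $a=\beta(a)$, determines the value of $a'$. Place that demand,
attach $a'$, and let $\beta(a')$ be that value.

If $r=\beta(r)$, the demands along the paths force the tree cells of $v$ to
their $\beta$-values, and this violates the demand on $v$. Hence the output
implies $r\neq\beta(r)$. Now run a red search with $\beta(r)=0$ and a blue
search with $\beta(r)=1$, from the same root. The two outputs together are
unsatisfiable.

\item[Case: type (II).]
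Complementing $f$ merely exchanges the two demands on each element, so assume
that $f=[y=z]\wedge(\bar x\vee h(y))$. We grow the tree inside
$W\cap(B\cup C)$, which is non-empty because $E(W)$ is. When $u$ is examined,
its owner is $y_u$ or $z_u$. If the other of these two cells is not in the tree,
attach it and demand the answer $1$; this forces $y_u=z_u$. If both are in the
tree, demand the answer $0$ and stop.

The demands along the paths force $y_v$ and $z_v$ to hold the same bit as $r$.
Since $v$ must answer $0$, the output implies
\[
x_v=1\qquad\text{and}\qquad h(r)=0.
\]
Run a red search from any root, and let $w$ be a green element owned by the
resulting cell $x_v$. The red output implies $x_w=1$. Run a blue search from
$y_w$; its output implies $h(y_w)=0$. Together they force $w$ to answer $0$, and
we demand that it answer $1$. Each output here involves only two paths, and so
has at most $2k$ demands. The total is at most $4k+1\leq6k$.\qedhere
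\end{description}
\end{proof}

\subsection{Dimension argument}

We regard the $s$ cells as variables over a field.

\begin{lemma}\label{lm:dimension}
Let $\mathcal F$ be a family of subsets of $[m]$ of size at most $n$, and let
$1\leq\ell\leq s$. Suppose that each $S\in\mathcal F$ has a polynomial of degree
at most $\ell$ that is non-zero at $\phi(S)$ and zero at $\phi(S')$ for all
other $S'\in\mathcal F$. Then these polynomials are linearly independent, and
$|\mathcal F|\leq(es/\ell)^\ell$.
\end{lemma}

\begin{proof}
If a linear combination vanishes on $\{0,1\}^s$, evaluating it at $\phi(S)$
shows that the coefficient belonging to $S$ is zero. As functions on
$\{0,1\}^s$, the polynomials lie in the span of the $\sum_{i\leq\ell}\binom si$
multilinear monomials of degree at most $\ell$.
\end{proof}

Each function of type (III) or (IV) has the same zeros on $\{0,1\}^3$ as a
polynomial $P$ of degree one or two:
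\[
\begin{array}{c|cccc}
f & x\oplus y\oplus z & [x+y+z\neq1] & (x\wedge y)\oplus z & [x+y+z=1]\\ \hline
P & x+y+z & x+y+z-1 & xy+z & (x+y+z)(2-x-y-z)\\
\text{field} & \mathbb F_2 & \mathbb R & \mathbb F_2 & \mathbb F_3
\end{array}
\]
Thus $P_u=P(x_u,y_u,z_u)$ is non-zero at $\phi(S)$ exactly when $u\in S$.

For type (III), apply Lemma~\ref{lm:dimension} to the singletons $\{u\}$ and the
polynomials $P_u$. We get $m\leq es$, which completes part (a).

For type (IV), apply it to the sets $S$ of size $n$ and the polynomials
$\prod_{u\in S}P_u$. We get $(m/n)^n\leq(es/2n)^{2n}$, and hence
\begin{equation}\label{eq:sqrt}
s^2\geq4mn/e^2\geq mn/2.
\end{equation}
This proves part (b).

\begin{remark}
As in~\cite{GR2017}, it follows that $s_N(m,n,3)=\Omega(\sqrt{mn})$ once $n$
exceeds a constant; $n\geq13$ suffices. If $n>m/256$, use the fact that the
space is at least $n$. Otherwise restrict the universe to at least $m/256$
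elements that share a query function, and apply (a) or (b). In (a), note that
$m^{1-6/n}$ is at least $m^{7/13}$, and is at least $m/64$ when $n\geq\lg m$.
\end{remark}

\subsection{Improved bound for \texorpdfstring{$(x\wedge y)\oplus z$}{(x AND y) XOR z}}

For part (c) we work over $\mathbb F_2$, with $P_u=x_uy_u+z_u$. Let
$k=\floor{n/2}$ and $D=\floor{m/(24s)}$. If $D=0$, then $s>m/24$ and we are
done. So assume that $D\geq1$. By~\eqref{eq:sqrt} we have $s^2\geq mk$.
Therefore
\begin{equation}\label{eq:D}
D\geq\frac m{48s},\qquad s\leq sD\leq\frac m{24},\qquad kD^2\leq\frac m{512}.
\end{equation}

\begin{lemma}\label{lm:pairs}
There are a set $T\subseteq[m]$ and a graph $H$ on $[m]\setminus T$, with at
least $mD^2/32$ edges and maximum degree at most $2D^2$, that have the following
property. For each edge $\{v,w\}$ of $H$, some polynomial $Q_{vw}$ of degree at
most three agrees with $P_vP_w$ at $\phi(S)$ whenever $S\cap T=\emptyset$.
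\end{lemma}

We deduce part (c) first, and then prove the lemma.

\begin{proof}[Proof of part (c)]
Choose $k$ edges of $H$ one after another. After choosing $\{v,w\}$, discard
every edge that has an endpoint adjacent in $H$ to $v$ or $w$; this includes all
edges at $v$ and $w$. One step discards at most $2(2D^2)^2=8D^4$ edges, and
$8kD^4\leq mD^2/64$ by~\eqref{eq:D}. So there are at least $mD^2/64$ choices at
every step.

Let $\mathcal F$ be the family of the resulting sets $S$ of $2k$ endpoints. The
only edges of $H$ inside $S$ are the chosen ones, so each $S$ arises from at
most $k!\leq k^k$ sequences of choices. All sets in $\mathcal F$ avoid $T$ and
have the same size. Hence the product of the $Q_{vw}$ over the $k$ edges inside
$S$ is $1$ at $\phi(S)$ and $0$ at $\phi(S')$ for all other $S'\in\mathcal F$.
Lemma~\ref{lm:dimension} gives
\[
\left(\frac{mD^2}{64k}\right)^k\leq|\mathcal F|
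\leq\left(\frac{es}{3k}\right)^{3k}\leq\left(\frac sk\right)^{3k}.
\]
Since $D\geq m/(48s)$, we obtain $s^5\geq m^3k^2/(64\cdot48^2)$. As $k\geq n/3$,
this proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:pairs}]
The $m$ polynomials $P_u$ are linearly independent, by Lemma~\ref{lm:dimension}
applied to singletons. They lie in the span of the monomials $x_uy_u$ and the
variables in $C$. So there are at least $m-s$ distinct pairs of cells
$(x_u,y_u)$. Keep one element for each pair, and view these elements as the
edges of a simple bipartite graph on $A\cup B$.

At each vertex, divide the incident edges into \emph{bundles} of size $D+1$,
leaving out at most $D$ of them. At least $m-s-sD\geq m/2$ edges $u$ lie in a
bundle at both ends. For each such $u$, form the $D^2$ triples $(v,u,w)$ in
which $v\neq u$ is in the bundle of $u$ at $x_u$, and $w\neq u$ is in the bundle
of $u$ at $y_u$. The edge $u$ joins the cells $x_v$ and $y_w$. Since the graph
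is simple, $v\neq w$ and the ordered pair $(v,w)$ determines $u$. Each element
comes first in at most $D^2$ triples and last in at most $D^2$ triples.

For a uniformly random $T\subseteq[m]$, a triple satisfies $u\in T$ and
$v,w\notin T$ with probability $1/8$. Fix a set $T$ for which at least $mD^2/16$
triples do so, and let the edges of $H$ be their pairs $\{v,w\}$. Each pair
comes from at most two triples, so $H$ has the required size and degrees. For
such a triple put
\[
Q_{vw}=P_vP_w+y_vx_wP_u .
\]
Since $P_u=x_vy_w+z_u$, the two terms of degree four cancel. Since $u\in T$, the
polynomial $P_u$ vanishes at $\phi(S)$ whenever $S\cap T=\emptyset$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{General upper bounds}

We turn to Theorem~\ref{thm:upper}. This section is independent of the previous
one.

\begin{definition}[layout]
A \emph{$(d,s)$-layout} consists of $d$ arrays of $s$ cells each, and gives
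every $u\in[m]$ one cell in each array. We write $\Gamma(u)$ for the set of
these cells, and $\Gamma(R)=\bigcup_{u\in R}\Gamma(u)$.
\end{definition}

\begin{lemma}\label{lm:layout}
For integers $2\leq q\leq d$, there is a $(d,s)$-layout with
$s=O(3^{d/q}m^{1/q}n^{1-1/q}\lg\frac{2m}n)$ that has the following property. For
every $S$ of size at most $n$, the elements $u$ of
\[
S^+=\{u\in[m]:|\Gamma(u)\cap\Gamma(S)|\geq q-1\}\supseteq S
\]
can be given pairwise disjoint sets $L_u\subseteq\Gamma(u)$ of size $d-q$.
\end{lemma}

Both parts of the theorem follow from this lemma, which we prove last.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Take $d=t=2q+1$, and answer queries by MAJORITY. Write $1$ in the cells of $L_u$
for $u\in S$, and $0$ elsewhere. An element of $S$ reads at least $q+1$ ones. An
element of $S^+\setminus S$ reads at least $q+1$ zeros. Any other element reads
at most $q-2$ ones. The space is $ts$, and $3^{d/q}\leq27$.
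\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $t=2q-1$. Use $q-2$ \emph{filter} arrays, and one array for each node of a
complete binary tree with $q+1$ levels. Thus $d\leq2^t$. An element reads its
filter cells, and then walks down the tree, going left or right according to the
bit in its cell at each node. It answers Yes if its filter bits and the bit at
the leaf it reaches are all $1$. This takes $t$ probes.

If we control all but at most $j-1$ nodes of a tree with $j$ levels, we can fill
our internal nodes so that the walk ends at one of our leaves, whatever the
other nodes hold. This is clear for $j=1$, and follows by induction for
$j\geq2$. Indeed, if the root is not ours, we miss at most $j-2$ nodes in each
subtree. If it is ours, we point it to a subtree in which we miss at most
$\floor{(j-1)/2}\leq j-2$ nodes.

For $u\in S^+$, the set $L_u$ misses at most $q$ tree cells of $u$. Use it to
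steer the walk of $u$ to a leaf in $L_u$, and write $[u\in S]$ in all leaves in
$L_u$. Write $1$ in the filter cells of the elements of $S$, and $0$ in all
remaining cells. Every element of $S^+$ now answers correctly. If $u\notin S^+$
reads only ones in the filter, then its $q-2$ filter cells lie in $\Gamma(S)$.
So none of its leaves lies in $\Gamma(S)$, and it answers No. The space is $ds$,
and $d\,3^d\leq e^{2d}\leq\exp(e^{2t})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:layout}]
Let $N=n\lg(em/n)$, so that $N\geq n$ and $\binom mn\leq2^N$. Put
\[
s=\ceil{\left(44\cdot3^d\,m\,(2N)^{q-1}\right)^{1/q}},
\]
and choose all cells independently and uniformly. Call each such choice a
\emph{probe}. When elements are revealed one at a time, call a probe a
\emph{repeat} if an earlier element chose the same cell. Revealing a set $R$
produces $\rho(R)=d|R|-|\Gamma(R)|$ repeats, whatever the order. Consider two
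bad events.
\begin{enumerate}
\item[(B1)] Some $R$ of size $r$, with $1\leq r\leq2N$, has $\rho(R)\geq qr$.
For a given $r$, a union bound over $R$ and over $qr$ of its probes bounds the
probability by
\[
\left(\frac{em}r\right)^r2^{dr}\left(\frac rs\right)^{qr}\leq4^{-r}.
\]
\item[(B2)] There are disjoint sets $S$ of size $n$ and $R'$ of size $r\geq N$
for which the following happens. When we reveal $S$ and then $R'$ in increasing
order, some $(q-1)r$ probes of $R'$ land in $\Gamma(S)$, and $r$ other probes of
$R'$ are repeats. For a given $r$, a union bound over $S$, $R'$ and the two sets
of probes bounds the probability by
\[
2^r\left(\frac{em}r\right)^r3^{dr}\left(\frac ns\right)^{(q-1)r}
\left(\frac{2r}s\right)^r
=\left(\frac{4e\,3^d\,m\,n^{q-1}}{s^q}\right)^r\leq4^{-r}.
\]
\end{enumerate}
Since $2\sum_{r\geq1}4^{-r}<1$, we can fix a layout in which neither event
occurs.

Enlarging $S$ only enlarges $S^+$, so assume that $|S|=n$. By Hall's theorem, it
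is enough to show that $\rho(R)\leq q|R|$ for all $R\subseteq S^+$. Suppose this
fails for $R$. Since (B1) does not occur, $|R|>2N$ and
$\rho(R\cap S)\leq q|R\cap S|$. So $R'=R\setminus S$ has size $r\geq N$, and it
produces more than $qr$ repeats when revealed after $R\cap S$. These remain
repeats when $R'$ is revealed after all of $S$. For each element of $R'$, mark
$q-1$ probes that land in $\Gamma(S)$. At least $r$ of the repeats are unmarked.
Thus (B2) occurs, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AF2009}
N.~Alon and U.~Feige.
On the power of two, three and four probes.
In \emph{Proc.\ SODA 2009}, pages 346--354.

\bibitem{BKST-lower}
M.~G.~A.~H. Baig, A.~Kumar, P.~K. Saw and V.~Tripathi.
Improved lower bounds for three non-adaptive bit probes.
arXiv:2612.50490.

\bibitem{BKST-upper}
M.~G.~A.~H. Baig, A.~Kumar, P.~K. Saw and V.~Tripathi.
Revisiting non-adaptive set membership schemes: removing the logarithmic factor.
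arXiv:2610.19706.

\bibitem{BMRV2002}
H.~Buhrman, P.~B. Miltersen, J.~Radhakrishnan and S.~Venkatesh.
Are bitvectors optimal?
\emph{SIAM J. Comput.}, 31(6):1723--1744, 2002.

\bibitem{GR2015}
M.~Garg and J.~Radhakrishnan.
Set membership with a few bit probes.
In \emph{Proc.\ SODA 2015}. arXiv:1504.02035.

\bibitem{GR2017}
M.~Garg and J.~Radhakrishnan.
Set membership with non-adaptive bit probes.
In \emph{Proc.\ STACS 2017}, LIPIcs 66, pages 38:1--38:13.
Theorem numbers refer to arXiv:1612.09388.

\bibitem{GLW2022}
V.~Guruswami, X.~Lyu and X.~Wang.
Range avoidance for low-depth circuits and connections to pseudorandomness.
In \emph{Proc.\ APPROX/RANDOM 2022}.

\bibitem{RSV2002}
J.~Radhakrishnan, P.~Sen and S.~Venkatesh.
The quantum complexity of set membership.
\emph{Algorithmica}, 34:462--479, 2002. arXiv:quant-ph/0007021.

\end{thebibliography}

\end{document}
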